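\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\FG}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}

\title{Unavoidable graphs in Cartesian powers of graphs\\ of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $G^{\square n}\xrightarrow{r}H$ if no $r$-coloring of the vertices of the Cartesian power $G^{\square n}$ avoids a monochromatic copy of $H$. Alm\'asi, Axenovich and Sagdeev proved that this holds for large $n$ whenever $\chi(G)>r$ and $H$ lies in a layer of a hypercube. They asked whether a larger chromatic number forces the other subgraphs of hypercubes as well. We show that for $r\ge5$ it forces none of them: for every $k>r$, a graph is unavoidable in the $r$-colored powers of all $k$-chromatic graphs if and only if it is layered. We also show that no chromatic number forces $C_4$ in four colors, $Q_3$ in three colors, or $Q_6$ in two colors. The last statement answers their question in the negative. In the positive direction, we strengthen their general embedding theorem by reducing colorings of Cartesian powers to colorings of a free group. This yields monochromatic induced odd cycles and answers another of their questions.
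\end{abstract}

\section{Introduction}

Vertex-Ramsey theory asks which subgraphs must appear inside one class of every vertex partition of a host graph. Here the host is a \emph{Cartesian power} $G^{\square n}$. Its vertices are the words of length $n$ over $V(G)$, and two words are adjacent if they differ in exactly one position and their letters there are adjacent in $G$. The hypercube $Q_d$ is $K_2^{\square d}$, on the vertex set $\{0,1\}^d$. For each $m$, its vertices with $m$ or $m+1$ ones induce an \emph{edge-layer}. Subgraphs of hypercubes are called \emph{cubical}, and subgraphs of edge-layers are called \emph{layered}. We write $G\xrightarrow{r}\{F_1,\dots,F_s\}$ if each $r$-coloring of $V(G)$ has a monochromatic copy of some $F_i$, and omit the braces when $s=1$.

Extending results of Axenovich, Liu and Sagdeev~\cite{ALS}, the main theorem of Alm\'asi, Axenovich and Sagdeev~\cite[Theorem~1]{AAS} states that if $H$ is layered and $\chi(G)>r$, then $G^{\square n}\xrightarrow{r}H$ for some $n$. They showed that the powers of $K_k$ force no other graphs when $r<k<2r$. Our main result turns their theorem into a characterization for every chromatic number, provided that there are at least five colors.

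\begin{Theorem}\label{thm:char}
Let $k>r\ge5$ be integers. A graph $H$ is layered if and only if for every graph $G$ with $\chi(G)=k$ there is an $n$ such that $G^{\square n}\xrightarrow{r}H$.
\end{Theorem}

The new direction comes from the following construction, which also covers fewer colors.

\begin{Theorem}\label{thm:avoid}
For all integers $k,h\ge2$ there is a graph $G$ of chromatic number $k$ and girth greater than $h$ such that the following hold for every $n$.
\begin{enumerate}
\item[(a)] There is a $5$-coloring of $V(G^{\square n})$ in which every monochromatic subgraph on at most $h$ vertices is layered.
\item[(b)] $G^{\square n}\not\xrightarrow{4}C_4$, \quad $G^{\square n}\not\xrightarrow{3}Q_3$, \quad and \quad $G^{\square n}\not\xrightarrow{2}Q_6$.
\end{enumerate}
\end{Theorem}

Question~1 of~\cite{AAS} asks whether, for a given $H$, a sufficiently large chromatic number of $G$ guarantees $G^{\square n}\xrightarrow{2}H$ for some $n$. As observed there, the problem concerns cubical non-layered graphs $H$. For $H=C_4$, a computer search in~\cite{AAS} showed that chromatic number $5$ is not enough. By Theorem~\ref{thm:avoid}, the answer is negative for $H=Q_6$, and with five colors it is negative for every non-layered $H$. We do not settle the case of $C_4$ in two or three colors.

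For $n=2$, part (b) shows that the hypergraph with edges $e\times e'$, where $e,e'\in E(G)$, can be $4$-colorable while $\chi(G)$ is arbitrarily large. Mubayi and R\"odl~\cite{MR} found examples of this kind with hypergraphs in place of $G$; see~\cite[Section~7]{AAS} for the connection with their conjecture.

Our second result enlarges the known class of unavoidable graphs when $G$ forces more than an edge. Let $\FG(V)$ be the free group generated by a set $V$. Given a graph $F$ and $t_0,\dots,t_d\in\FG(V(F))$, consider the subgraph of $F^{\square d}$ induced by
\[
\{(x_1,\dots,x_d):\ t_0x_1t_1x_2\cdots x_dt_d\in V(F)\},
\]
where the product is taken in the free group. We call it an \emph{$F$-layer}, and we call a graph \emph{$F$-layered} if it is isomorphic to a subgraph of an $F$-layer.

\begin{Theorem}\label{thm:words}
If $G\xrightarrow{r}\{F_1,\dots,F_s\}$ and $H$ is $F_i$-layered for every $i$, then $G^{\square n}\xrightarrow{r}H$ for some $n$. The same holds when all copies and subgraphs, in both the hypotheses and the conclusion, are induced.
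\end{Theorem}

To compare this with earlier results, define the \emph{prefix sum} of an edge of $Q_d$ in direction $j$ as the number of ones in positions $1,\dots,j-1$ of its ends.

\begin{Corollary}\label{cor:attach}
Let $L$ be a subgraph of an edge-layer of $Q_d$, let $p_1,\dots,p_d$ be integers, and let $ab$ be an edge of a graph $F$. For every $j$, glue a new copy of $F$ along $ab$ to each edge of $L$ with direction $j$ and prefix sum $p_j$, placing $a$ at the upper end. The resulting graph $H$ is $F$-layered. Hence $G\xrightarrow{r}F$ implies $G^{\square n}\xrightarrow{r}H$ for some $n$.
\end{Corollary}

The general theorem of Alm\'asi, Axenovich and Sagdeev~\cite[Theorem~3]{AAS} is recovered from Theorem~\ref{thm:words} by taking every $p_j$ to be the number of ones in the lower vertex layer. The edges carrying copies of $F$ then form a forest. In~\cite{ALS}, copies of $F$ are placed on all edges of $L$, but $L$ must have zero Tur\'an density in the hypercube, in a strong sense. Alon, Radoi\v ci\'c, Sudakov and Vondr\'ak~\cite{ARSV} proved that a graph is unavoidable in edge-colorings of large hypercubes, for every number of colors, exactly when it embeds in an edge-layer so that edges of equal direction have equal prefix sums. Thus Corollary~\ref{cor:attach} allows $F$ on \emph{all} edges of any such graph. For example, if $G\xrightarrow{r}K_3$, then $C_{10}$ with a triangle on each edge is unavoidable, although $C_{10}$ has positive Tur\'an density in the hypercube~\cite{GM}.

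Other $F$-layers give an induced counterpart of~\cite[Theorem~2]{AAS}. Its case $r=2$, $\ell=1$ answers Question~6 of~\cite{AAS} affirmatively.

\begin{Corollary}\label{cor:cycles}
If $G\xrightarrow{r}\{C_3,C_5,\dots,C_{2\ell+1}\}$ and $s\ge\ell+4$, then for some $n$ every $r$-coloring of $V(G^{\square n})$ has a monochromatic induced copy of $C_{2s+1}$.
\end{Corollary}

Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:linear} constructs the host graph, and Section~\ref{sec:colorings} colors its powers and proves Theorems~\ref{thm:char} and~\ref{thm:avoid}. Sections~\ref{sec:free} and~\ref{sec:positive} are independent of these and prove Theorem~\ref{thm:words} and its corollaries. Open questions are in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, use $|\cdot|$ for the Euclidean norm, and denote the imaginary unit by $\ii$. We rely on three known facts.

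\begin{enumerate}
\item[(F1)] For $k\ge2$ and $0<\varepsilon<1$, join unit vectors $x,x'\in\R^k$ if $|x+x'|\le\varepsilon$. This \emph{Borsuk graph} has a finite subgraph of chromatic number at least $k$; see~\cite{Mat}.

\item[(F2)] For all $k$ and $D$ there is a graph $A$ of girth greater than $D$, on some vertex set $[N]$, such that for any $X,Y\subseteq[N]$ of size at least $N/k$ there is an edge $uv$ with $u\in X$ and $v\in Y$. Indeed, take a non-bipartite $(p+1)$-regular Ramanujan graph of large girth~\cite{LPS} with $p+1>2k\sqrt p$. By the expander mixing lemma~\cite{AlSp}, the number of such pairs $(u,v)$ is at least $(p+1)|X||Y|/N-2\sqrt{p|X||Y|}>0$.

\item[(F3)] If $\chi(G')\ge k$, then for every $h$ some graph $G$ of girth greater than $h$ with $\chi(G)\ge k$ has a homomorphism to $G'$. This is a form of the sparse incomparability lemma~\cite{NR,NZ}. By deleting vertices we may assume that $\chi(G)=k$.
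\end{enumerate}

All our colorings are obtained from vector-valued functions.

\begin{Lemma}\label{lem:simplex}
For every finite set $V$ and map $\Phi:V\to\R^d$ there is a $(d+1)$-coloring of $V$ in which every monochromatic set $X$ satisfies
\begin{equation}\label{eq:cone}
\sum_{\z\in X}|\Phi(\z)|\le d\,\Big|\sum_{\z\in X}\Phi(\z)\Big|.
\end{equation}
\end{Lemma}

\begin{proof}
Let $u_0,\dots,u_d$ be unit vectors forming a regular simplex, and color $\z$ by an index $j$ maximizing $\langle u_j,\Phi(\z)\rangle$. The simplex contains the ball of radius $1/d$ about the origin, so the maximum is at least $|\Phi(\z)|/d$. Now sum over $X$.
\end{proof}

The next lemma adapts the projection argument of~\cite[Lemma~1]{AAS} and the usual parity criterion for layered graphs, for which see~\cite{AMW}.

\begin{Lemma}\label{lem:criterion}
Let $G$ have girth greater than $h$, and let $H$ be a non-layered subgraph of $G^{\square n}$ on at most $h$ vertices. Then $H$ has edges $\x\x'$ and $\z\z'$ such that the steps $\x\to\x'$ and $\z\to\z'$ replace the same letter $p$ by the same letter $q$ in the same position, and $\x,\z$ are joined in $H$ by a path of odd length.
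\end{Lemma}

\begin{proof}
A disjoint union of layered graphs is layered: pad the embeddings with constant coordinates so that they use the same edge-layer, and append a different standard basis vector to each. So we may assume that $H$ is connected.

Let $T_i$ be the subgraph of $G$ formed by the letters and letter changes that occur in position $i$ in $H$. It is connected and has at most $h$ vertices, so it is a tree. Hence $H$ is bipartite, say with parts $X_0,X_1$. Suppose that the required edges do not exist. Then each edge $e$ of each $T_i$ can be written as $e=pq$ so that every edge of $H$ performing this change in position $i$ has the letter $p$ at its end in $X_0$. For each pair $(i,e)$, give $\z\in V(H)$ a bit, equal to $1$ if $z_i$ lies in the component of $T_i-e$ containing $q$. These bits determine $\z$. Along an edge of $H$ from $X_0$ to $X_1$ exactly one bit changes, and it changes from $0$ to $1$. As $H$ is connected, this embeds $H$ in an edge-layer, a contradiction.
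\end{proof}

\section{Local Linearity Lemma}\label{sec:linear}

Given a labeling $\lambda:V(G)\to[N]$ and a word $\z$, let $\ell_v(\z)$ count the letters of $\z$ with label $v$, and put $\ell(\z)=(\ell_1(\z),\dots,\ell_N(\z))$. We shall construct two functions on $V(G^{\square n})$. Up to a sign that alternates along edges, the first is locally almost affine in $\ell(\z)$. It will control the edges along which its slope is large. The second is also locally almost affine, and it has slope $\pm1$ along all the remaining edges.

\begin{Lemma}[Local Linearity Lemma]\label{lem:linear}
For all $k,h\ge2$ there is an $N$ such that for all $M,\delta>0$ there are a graph $G$ with $\chi(G)=k$ and girth greater than $h$, and a proper coloring $\lambda:V(G)\to[N]$, with the following property. For every $n$ there are functions $f:V(G)^n\to\CC$ and $g:V(G)^n\to\R$ such that every $\x\in V(G)^n$ admits numbers $\gamma_1,\dots,\gamma_N\in\CC$ and $\varphi_1,\dots,\varphi_N\in\R$ satisfying the following.
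\begin{enumerate}
\item[(L1)] If a walk of length $j\le h$ in $G^{\square n}$ leads from $\x$ to $\z$, then
\begin{align*}
\Big|(-1)^jf(\z)-f(\x)-\sum_v\gamma_v\big(\ell_v(\z)-\ell_v(\x)\big)\Big|&\le\delta,\\
\Big|g(\z)-g(\x)-\sum_v\varphi_v\big(\ell_v(\z)-\ell_v(\x)\big)\Big|&\le\delta.
\end{align*}
\item[(L2)] If $u<v$ are the labels of the ends of an edge of $G$ and $|\gamma_v-\gamma_u|\le M$, then $\varphi_v-\varphi_u=1$.
\end{enumerate}
\end{Lemma}

The graph $G$ will map to the tensor product of an expander and a Borsuk graph. Products of Borsuk-type graphs are colored through equivariant maps in the work of Raanes~\cite{Raa} on the weak Hedetniemi conjecture. Here the product keeps a large chromatic number. Its Borsuk factor provides a parameter $y$ in a sphere whose dimension is independent of $n$, and the slopes depend on $y$.

\begin{proof}
Let $D=2^k$, let $S$ be the unit sphere of $\R^D$, and let $\T=\R/\Z$. Take $A$ and $N$ from (F2).

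\medskip
\textbf{Step 1: the slopes of $f$.}
Choose $a_1,\dots,a_N\in\R^D$ generically, so that the points $\pm a_{v_0},\dots,\pm a_{v_D}$ are affinely independent for all distinct $v_0,\dots,v_D$ and each choice of one sign per point. Put $w_v(y)=\langle a_v,y\rangle$. For $y\in S$, no $D+1$ of the numbers $|w_v(y)|$ are all equal. By compactness there is $\kappa>0$ such that
\begin{equation}\label{eq:spread}
\max_j|w_{v_j}(y)|-\min_j|w_{v_j}(y)|>2D\kappa
\quad\text{for all $y\in S$ and distinct $v_0,\dots,v_D$.}
\end{equation}
Fix a continuous $\zeta:\T\to\CC$ with $|\zeta|=1$, with $\zeta(\theta+1/2)=-\zeta(\theta)$, and with $\zeta=1$ on $[0,1/4]$. Let $\beta:\T\to\R^D$ have coordinates $D^{-1/2}\sin(8\pi j\theta)$, $j\in[D]$, on $[0,1/4]$, and vanish elsewhere. Then $\beta$ is continuous with integral zero, $|\beta|\le1$, and its values span $\R^D$. Choose pairwise non-parallel unit vectors $\xi_1,\dots,\xi_N$ in the plane $\CC$, and define
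\[
\gamma_v(y,\theta)=w_v(y)\zeta(\theta)+\kappa\,\xi_v\langle\beta(\theta),y\rangle .
\]
This function is continuous on $S\times\T$, is odd in $y$, and has integral zero in $\theta$. The closed curves $K_v(y)=\gamma_v(y,\T)$ have two properties for each $y\in S$.

\begin{enumerate}
\item[(i)] \emph{The edges $uv$ of $A$ with $K_u(y)\cap K_v(y)\ne\varnothing$ form a forest $T(y)$.}

Along such an edge, $|w_u(y)|$ and $|w_v(y)|$ differ by at most $2\kappa$. A cycle of such edges would contain a path on $D+1$ vertices, contrary to~\eqref{eq:spread}.

\item[(ii)] \emph{For each $v$ there is a closed interval $I_v(y)\subseteq\T$ of positive length whose image under $\gamma_v(y,\cdot)$ misses all $K_u(y)$ with $u\ne v$.}

Each $K_u(y)$ lies in the union of a circle, possibly of radius zero, and a line of direction $\xi_u$. Since $\langle\beta(\cdot),y\rangle$ is non-constant on $[0,1/4]$, the curve $K_v(y)$ contains a non-degenerate segment of direction $\xi_v$. This segment meets the other curves in finitely many points. So some $\gamma_v(y,\theta)$ lies outside these compact sets, and a small interval around $\theta$ works.
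\end{enumerate}

\textbf{Step 2: the slopes of $g$.}
We find $\tau>0$ and continuous functions $\varphi_v:S\times\T\to\R$, even in $y$ and with integral zero in $\theta$, such that for all edges $uv$ of $A$ with $u<v$ and all $y,\theta,\theta'$,
\begin{equation}\label{eq:tie}
|\gamma_v(y,\theta')-\gamma_u(y,\theta)|\le\tau
\quad\Longrightarrow\quad
\varphi_v(y,\theta')-\varphi_u(y,\theta)=1 .
\end{equation}
Fix $y_0\in S$. By (i) there are reals $p_1,\dots,p_N$ with $p_v-p_u=1$ for all edges $uv$ of $T(y_0)$ with $u<v$. Let $\varphi_v^{y_0}:\T\to\R$ be continuous, have integral zero, and equal $p_v$ outside $I_v(y_0)$. Consider the triples $(uv,\theta,\theta')\in E(A)\times\T^2$ with
\[
uv\notin T(y_0),\qquad\text{or}\quad\theta\in I_u(y_0),\qquad\text{or}\quad\theta'\in I_v(y_0).
\]
They form a compact set on which $\gamma_v(y_0,\theta')\ne\gamma_u(y_0,\theta)$. Hence there are $\tau(y_0)>0$ and an open neighborhood $U(y_0)$ of $y_0$ such that $|\gamma_v(y,\theta')-\gamma_u(y,\theta)|>\tau(y_0)$ for all these triples and all $y\in U(y_0)$. Every other triple has $\varphi_v^{y_0}(\theta')-\varphi_u^{y_0}(\theta)=1$. So the functions $\varphi_v^{y_0}$ satisfy~\eqref{eq:tie} for $y\in U(y_0)$, with $\tau(y_0)$ in place of $\tau$.

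Cover $S$ by finitely many sets $U(y_j)$, let $(\pi_j)$ be a subordinate partition of unity, and put
\[
\tau=\min_j\tau(y_j),\qquad
\varphi_v(y,\theta)=\sum_j\frac{\pi_j(y)+\pi_j(-y)}2\,\varphi_v^{y_j}(\theta).
\]
The hypothesis of~\eqref{eq:tie} is the same for $y$ and $-y$, and its conclusion is preserved by convex combinations. Thus~\eqref{eq:tie} holds. Multiplying all $\gamma_v$ by $M/\tau$, we assume from now on that it holds with $\tau=M$.

\medskip
\textbf{Step 3: integration.}
For a positive integer $R$, and for $y\in S$ and $\ell\in\Z^N$, let
\[
P_1(y,\ell)=R\sum_v\int_0^{\ell_v/R}\gamma_v(y,\theta)\,d\theta,\qquad
P_2(y,\ell)=R\sum_v\int_0^{\ell_v/R}\varphi_v(y,\theta)\,d\theta .
\]
Then $P_1$ is odd in $y$ and $P_2$ is even in $y$. By uniform continuity of the integrands, we can fix $R$ so large that
\begin{equation}\label{eq:taylor}
\Big|P_1(y,\ell')-P_1(y,\ell)-\sum_v\gamma_v(y,\ell_v/R)(\ell'_v-\ell_v)\Big|\le\frac\delta2
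\quad\text{whenever }\|\ell'-\ell\|_\infty\le h,
\end{equation}
and likewise for $P_2$ and $\varphi_v$. The integrands have integral zero over $\T$, so $P_1$ and $P_2$ depend on $\ell$ only modulo $R$. Hence there is $\varepsilon\in(0,1)$ such that, for $j=1,2$ and all $\ell$,
\begin{equation}\label{eq:drift}
|P_j(y',\ell)-P_j(y,\ell)|\le\frac\delta2\quad\text{whenever }|y'-y|\le h\varepsilon .
\end{equation}

\textbf{Step 4: the graph.}
Let $B$ be the finite graph given by (F1) for $k$ and $\varepsilon$. In the tensor product $A\times B$, the vertices $(u,x)$ and $(v,x')$ are adjacent if $uv\in E(A)$ and $xx'\in E(B)$. We claim that $\chi(A\times B)\ge k$. Given a coloring with $k-1$ colors, assign to each $x\in V(B)$ a color used at least $N/k$ times on $[N]\times\{x\}$. Some adjacent $x,x'$ are assigned the same color, and (F2) then gives a monochromatic edge. By (F3) there is a graph $G$ with $\chi(G)=k$ and girth greater than $h$, together with a homomorphism $p\mapsto(\lambda(p),\sigma(p))$ from $G$ to $A\times B$.

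\medskip
\textbf{Step 5: the functions.}
We use the standard Clifford matrices
\[
E_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes
\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(k-j)},\qquad j\in[k].
\]
These $D\times D$ matrices are symmetric, anticommute, and square to the identity. Therefore $\rho(x)=\sum_jx_jE_j$ satisfies $|\rho(x)y|=|x||y|$ for all $x\in\R^k$ and $y\in\R^D$. Fix $y_*\in S$ and define
\[
y(\z)=\rho(\sigma(z_1))\cdots\rho(\sigma(z_n))\,y_*\in S,\qquad
f(\z)=P_1(y(\z),\ell(\z)),\qquad g(\z)=P_2(y(\z),\ell(\z)).
\]
If $\z'$ arises from $\z$ by replacing a letter $p$ with a neighbor $q$, then linearity of $\rho$ gives
\[
|y(\z)+y(\z')|=|\sigma(p)+\sigma(q)|\le\varepsilon .
\]
So a walk of length $j\le h$ from $\x$ to $\z$ yields $|(-1)^jy(\z)-y(\x)|\le h\varepsilon$. Given $\x$, put
\[
\gamma_v=\gamma_v\big(y(\x),\ell_v(\x)/R\big),\qquad \varphi_v=\varphi_v\big(y(\x),\ell_v(\x)/R\big).
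\]
Since $P_1$ is odd and $P_2$ is even, \eqref{eq:drift} shows that $(-1)^jf(\z)$ and $g(\z)$ are within $\delta/2$ of $P_1(y(\x),\ell(\z))$ and $P_2(y(\x),\ell(\z))$, respectively. Now (L1) follows from~\eqref{eq:taylor}, and (L2) follows from~\eqref{eq:tie}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:char} and~\ref{thm:avoid}}\label{sec:colorings}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
We may assume that $h\ge6$. Take $N$ from Lemma~\ref{lem:linear}. Choose $\eta\in(0,1/N)$ small in terms of $N$, put $M=260\eta^{-6}$, and choose $\delta>0$ small in terms of $\eta$. Let $G,\lambda,f,g$ be given by the lemma. The constants in $O(\delta)$ below are absolute.

Each of the four colorings is given by Lemma~\ref{lem:simplex} for a suitable $\Phi$, and in each case we use~\eqref{eq:cone} twice. The first use bounds the relevant slopes of $f$ by $M$. Then (L2) determines the slopes of $g$, and the second use gives a contradiction.

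\medskip
\textbf{Five colors.}
Let $\Phi=(f,e^{\pi\ii g})$, with values in $\CC^2=\R^4$. Suppose that some monochromatic subgraph on at most $h$ vertices is not layered. Take $\x,\x',\z,\z',p,q$ from Lemma~\ref{lem:criterion}, and let $X$ be the set of these four distinct vertices. Apply Lemma~\ref{lem:linear} at $\x$, and put $\Delta=\gamma_{\lambda(q)}-\gamma_{\lambda(p)}$. The path from $\x$ to $\z$ has odd length at most $h-1$, so (L1) gives
\[
f(\x)+f(\x')=-\Delta+O(\delta),\qquad f(\z)+f(\z')=\Delta+O(\delta).
\]
Thus $\sum_Xf=O(\delta)$ and $|\sum_X\Phi|\le5$. By~\eqref{eq:cone} we have $\sum_X|\Phi|\le20$, so $|\Delta|\le21\le M$. By (L2) and (L1), both $g(\x')-g(\x)$ and $g(\z')-g(\z)$ equal $\pm1+O(\delta)$. Hence the second coordinates of $\Phi$ also cancel in pairs, and $\sum_X\Phi=O(\delta)$. This contradicts~\eqref{eq:cone}, because $|\Phi|\ge1$ everywhere. Part (a) follows.

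\medskip
\textbf{Copies of cubes.}
As $G$ has no $4$-cycle, every $4$-cycle of $G^{\square n}$ alternates between two positions, and its opposite edges perform the same change of letter. Consequently, the vertices of a copy of $Q_t$, where $2\le t\le6$, can be named $\z_I$, $I\subseteq[t]$, so that adding $j$ to $I$ always replaces a letter of label $u_j$ by an adjacent letter of label $v_j$. By choosing $\z_\varnothing$ suitably we get $u_j<v_j$ for all $j$. Apply Lemma~\ref{lem:linear} at $\z_\varnothing$, and write $f_0=f(\z_\varnothing)$, $g_0=g(\z_\varnothing)$ and $\Delta_j=\gamma_{v_j}-\gamma_{u_j}$. Then
\begin{align}
f(\z_I)&=(-1)^{|I|}\Big(f_0+\sum_{j\in I}\Delta_j\Big)+O(\delta),\label{eq:fcube}\\
g(\z_I)&=g_0+|I|+O(\delta)\qquad\text{provided that }|\Delta_j|\le M\text{ for all }j.\label{eq:gcube}
\end{align}
In particular, the sum of $f$ over any face of dimension at least two is $O(\delta)$. Let $\omega=\pi-1/10$ and $\mu=|1+e^{\ii\omega}|$, so that $0<\mu\le1/10$.

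\medskip
\textbf{Four colors.}
Let $\Phi=(f,\cos\omega g)$, with values in $\R^3$, and let $X$ be the vertex set of a monochromatic $Q_2=C_4$. Then $|\sum_X\Phi|\le5$, so $\sum_X|\Phi|\le15$ and $|\Delta_j|\le16$. Now~\eqref{eq:gcube} gives $|\sum_X\Phi|\le\mu^2+O(\delta)$, whereas
\[
\sum_X|\Phi|\ge|\cos\omega g_0|+|\cos(\omega g_0+\omega)|-O(\delta)\ge\sin\omega-O(\delta).
\]
Since $\sin\omega>0.09>3\mu^2$, this contradicts~\eqref{eq:cone}.

\medskip
\textbf{Three colors.}
Let $\Phi=f+e^{\ii\omega g}$, with values in $\R^2$, and let $X$ be the vertex set of a monochromatic $Q_3$. Then $|\sum_X\Phi|\le9$, so $\sum_X|\Phi|\le18$ and $|\Delta_j|\le21$. By~\eqref{eq:gcube}, the sum of $\Phi$ has modulus $\mu^2+O(\delta)$ on a two-dimensional face and $\mu^3+O(\delta)$ on $X$. So~\eqref{eq:cone} gives $\mu^2\le2\mu^3+O(\delta)$, a contradiction.

\medskip
\textbf{Two colors.}
Let $\psi(\z)=\lambda(z_1)+\dots+\lambda(z_n)$ and
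\[
\Phi=\Re\big(fe^{\ii\eta\psi}+e^{\pi\ii g+2\ii\eta\psi}\big).
\]
Consider a monochromatic $Q_6$, and put $\Sigma_I=\sum_{J\subseteq I}\Phi(\z_J)$. By~\eqref{eq:cone} with $d=1$, we have $|\Sigma_I|\le|\Sigma_{[6]}|$ for all $I$. Let $m_j=v_j-u_j\in[N]$ and $\alpha_j=e^{\ii\eta m_j}\ne1$. For $\bb=(b_0,\dots,b_6,c)\in\CC^8$, with maximum norm $\|\bb\|$, define
\begin{align*}
T_I(\bb)&=\Re\Big[\Big(b_0+\sum_{j\in I}b_j\Big)\prod_{j\in I}(1-\alpha_j)+c\prod_{j\in I}(1-\alpha_j^2)\Big],\\
\Lambda_I(\bb)&=\Re\Big[(-\ii)^{|I|}\Big(b_0+\sum_{j\in I}b_j+2^{|I|}c\Big)\Big].
\end{align*}

Suppose that $\Lambda_I(\bb)=0$ for all $I\ne[6]$. The sets of size one show that $b_1,\dots,b_6$ have equal imaginary parts, and the sets of size two show that they have equal real parts. Then $b_0+sb_1+2^sc$ has real part zero for $s=0,2,4$ and imaginary part zero for $s=1,3,5$. As $2^s$ is strictly convex, $\bb=0$. Therefore there is an absolute constant $\nu>0$ such that $\max_{I\ne[6]}|\Lambda_I(\bb)|\ge\nu\|\bb\|$ for all $\bb$.

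Expanding the exponentials gives
\[
T_I(\bb)=\eta^{|I|}\Big(\prod_{j\in I}m_j\Big)\Big(\Lambda_I(\bb)+O_N(\eta)\|\bb\|\Big).
\]
Hence $\max_I|T_I(\bb)|\ge\frac12\nu\eta^5\|\bb\|$, while $|T_{[6]}(\bb)|=O_N(\eta^6)\|\bb\|$. As $\eta$ is small, the first quantity exceeds the second by at least $\eta^6\|\bb\|$. Together with $|\Sigma_I|\le|\Sigma_{[6]}|$, this shows that
\begin{equation}\label{eq:rigid}
|\Sigma_I-T_I(\bb)|\le E\ \text{ for all }I\subseteq[6]
\quad\Longrightarrow\quad\eta^6\|\bb\|\le2E .
\end{equation}

Put $\psi_0=\psi(\z_\varnothing)$, $b_0=e^{\ii\eta\psi_0}f_0$ and $b_j=e^{\ii\eta\psi_0}\Delta_j\alpha_j/(\alpha_j-1)$ for $j\in[6]$. By~\eqref{eq:fcube},
\[
\sum_{J\subseteq I}f(\z_J)e^{\ii\eta\psi(\z_J)}
=\Big(b_0+\sum_{j\in I}b_j\Big)\prod_{j\in I}(1-\alpha_j)+O(\delta).
\]
The second term of $\Phi$ contributes at most $64$ to $|\Sigma_I|$. So~\eqref{eq:rigid} applies with $c=0$ and $E=65$, and gives $|\Delta_j|\le2|b_j|\le260\eta^{-6}=M$. We may now use~\eqref{eq:gcube}. With $c=e^{\pi\ii g_0+2\ii\eta\psi_0}$ it gives
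\[
\sum_{J\subseteq I}e^{\pi\ii g(\z_J)+2\ii\eta\psi(\z_J)}=c\prod_{j\in I}(1-\alpha_j^2)+O(\delta).
\]
Thus~\eqref{eq:rigid} also applies with this $c$ and $E=O(\delta)$. Since $|c|=1$, we obtain $\eta^6=O(\delta)$, contrary to the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $H$ is layered, apply~\cite[Theorem~1]{AAS} to an $(r+1)$-chromatic subgraph of $G$, or use Corollary~\ref{cor:attach} with $F=K_2$. If $H$ is not layered, then Theorem~\ref{thm:avoid}(a) with $h=|V(H)|$ gives a $k$-chromatic graph all of whose powers have a coloring with $5\le r$ colors and no monochromatic $H$.
\end{proof}

\section{Free Group Lemma}\label{sec:free}

The following lemma takes the place of the Cube Layered Lemma of~\cite{AAS}. Its proof uses minimal idempotents, a method developed for Ramsey theorems on words by Furstenberg and Katznelson~\cite{FK} and by Bergelson, Blass and Hindman~\cite{BBH}.

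\begin{Lemma}[Free Group Lemma]\label{lem:free}
Let $W$ be the semigroup of non-empty words over a finite alphabet $V$, and let $c:W\to[r]$. There is a coloring $c^*:\FG(V)\to[r]$ such that for all $d\ge1$ and $t_0,\dots,t_d\in\FG(V)$ there are $\w_0,\dots,\w_d\in W$ with
\[
c(\w_0x_1\w_1\cdots x_d\w_d)=c^*(t_0x_1t_1\cdots x_dt_d)\qquad\text{for all }(x_1,\dots,x_d)\in V^d.
\]
\end{Lemma}

\begin{proof}
We use the following standard facts~\cite[Chapters~1--4]{HS}. The Stone--\v Cech compactification $\beta W$ is a semigroup containing $W$ as a dense subsemigroup. The map $p\mapsto pq$ is continuous for each $q\in\beta W$, and $p\mapsto\w p$ is continuous for each $\w\in W$. There is an idempotent $e$ such that $e(\beta W)e$ is a group with identity $e$. Finally, $c$ extends to a continuous map $\bar c:\beta W\to[r]$.

Let $\phi:\FG(V)\to e(\beta W)e$ be the group homomorphism with $\phi(v)=eve$ for $v\in V$, and put $c^*=\bar c\circ\phi$. Given $t_0,\dots,t_d$, let $p_j=\phi(t_j)$. Since $ep_j=p_je=p_j$,
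\[
c^*(t_0x_1t_1\cdots x_dt_d)=\bar c(p_0x_1p_1\cdots x_dp_d).
\]
We replace $p_0,\dots,p_d$ by words, from left to right, without changing any of these colors. Suppose that $\w_0,\dots,\w_{j-1}$ have been chosen. For each $(x_1,\dots,x_d)\in V^d$, the map
\[
p\mapsto\bar c(\w_0x_1\cdots\w_{j-1}x_j\,p\,x_{j+1}p_{j+1}\cdots x_dp_d)
\]
is continuous, because everything to the left of $p$ is a word. These finitely many maps are all constant on some neighborhood of $p_j$. Let $\w_j$ be any word in that neighborhood.
\end{proof}

\section{Proofs of Theorem~\ref{thm:words} and its corollaries}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Suppose that every power of $G$ has an $r$-coloring without a monochromatic $H$. Together these colorings form a coloring $c$ of all words over $V(G)$. Let $c^*$ be given by Lemma~\ref{lem:free}. Its restriction to $V(G)$ has a monochromatic, say red, copy of some $F_i$, which we identify with $F_i$. Let $t_0,\dots,t_d\in\FG(V(F_i))\subseteq\FG(V(G))$ define an $F_i$-layer containing $H$, and take the corresponding words $\w_0,\dots,\w_d$. The map
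\[
(x_1,\dots,x_d)\mapsto\w_0x_1\w_1\cdots x_d\w_d
\]
embeds $G^{\square d}$ as an induced subgraph of some $G^{\square n}$, and it sends every vertex of the layer to a red vertex. This gives a red $H$, a contradiction. If $F_i$ is induced in $G$ and $H$ is induced in the layer, then this copy of $H$ is induced, so the same argument proves the second statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:attach}]
Suppose that the vertices of $L$ have $m$ or $m+1$ ones. Identify $1$ with $a$ and $0$ with $b$, so that $L\subseteq F^{\square d}$. An edge of direction $j$ extends to a copy of $F$ by letting $x_j$ range over $V(F)$. A new vertex of this copy has exactly one letter outside $\{a,b\}$ and determines the edge. So these copies realize $H$ in $F^{\square d}$.

Put $t=ab^{-1}$ and consider the $F$-layer defined by the product
\[
\big(t^{-p_1}x_1b^{-1}t^{p_1}\big)\cdots\big(t^{-p_d}x_db^{-1}t^{p_d}\big)\,t^{-m}b .
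\]
The $j$th bracket equals $t$ if $x_j=a$ and is trivial if $x_j=b$. Hence the product equals $b$ or $a$ on each vertex of $L$. A vertex of a copy of $F$ glued in direction $j$ has $p_j$ letters $a$ before position $j$ and $m-p_j$ after it. There the product equals
\[
t^{p_j}\cdot t^{-p_j}x_jb^{-1}t^{p_j}\cdot t^{m-p_j}\cdot t^{-m}b=x_j\in V(F).
\]
Thus $H$ is $F$-layered, and Theorem~\ref{thm:words} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
A shortest monochromatic odd cycle in $G$ is induced. By the induced form of Theorem~\ref{thm:words}, it suffices to find an induced $C_{2s+1}$ in a $C_m$-layer for each odd $m$ with $3\le m\le2\ell+1$. Let $a,b,c$ be consecutive vertices of $C_m$, and put $q=(2s-3-m)/2\ge2$.

For $I\subseteq[q]$, $J\subseteq[2]$ and $v\in V(C_m)$, let $(I,J,v)$ denote the following word of length $q+3$. Its first $q$ letters are $a$ on $I$ and $b$ elsewhere, its next two letters are $c$ on $J$ and $b$ elsewhere, and its last letter is $v$. On this word, the product
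\[
(x_1b^{-1})\cdots(x_qb^{-1})\,ba^{-1}\,(x_{q+1}b^{-1})(x_{q+2}b^{-1})\,bc^{-1}\,x_{q+3}
\]
equals $(ab^{-1})^{|I|-1}(cb^{-1})^{|J|-1}v$. So the word lies in the corresponding $C_m$-layer if $|I|=|J|=1$, or if $(|I|,|J|,v)$ is one of $(2,1,b)$, $(1,2,b)$, $(0,1,a)$, $(1,0,c)$.

Writing singletons without braces, we see that the layer contains the induced path
\[
(1,1,b),\ (1,\{1,2\},b),\ (1,2,b),\ (\{1,2\},2,b),\ (2,2,b),\ \dots,\ (\{q-1,q\},2,b),\ (q,2,b)
\]
on $2q+1$ vertices. It also contains the induced path
\[
(q,2,c),\ (q,\varnothing,c),\ (q,1,c),\ \dots,\ (q,1,a),\ (\varnothing,1,a),\ (1,1,a)
\]
on $m+3$ vertices, in whose middle part the last letter runs along $C_m-b$. Vertices on different paths have different last letters, so they can be adjacent only if they share the pair $(I,J)$. The only shared pairs are $(1,1)$ and $(q,2)$, and these join the ends of the paths. The union is therefore an induced cycle of length $m+2q+4=2s+1$.
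\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

For $r\ge5$, Theorem~\ref{thm:char} determines exactly which graphs are forced by the chromatic number of the host. For $r\in\{2,3,4\}$, Theorem~\ref{thm:avoid} excludes the graphs containing $Q_{6/(r-1)}$, but it does not give a characterization.

\begin{Question}
For $r\in\{2,3,4\}$, is any non-layered graph unavoidable in the $r$-colored powers of all graphs of sufficiently large chromatic number? In particular, is $C_4$ unavoidable for $r=2$ or $r=3$?
\end{Question}

Our hosts map to Borsuk graphs with small $\varepsilon$, so their fractional chromatic number is close to $2$. It is not clear whether this is necessary.

\begin{Question}
Given $r$, does every graph $G$ of sufficiently large fractional chromatic number satisfy $G^{\square n}\xrightarrow{r}C_4$ for some $n$?
\end{Question}

\begin{thebibliography}{99}

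\bibitem{AAS} N.~Alm\'asi, M.~Axenovich and A.~Sagdeev, Vertex-Ramsey theorems for Cartesian powers of graphs, arXiv:2608.07102 (2026).

\bibitem{ARSV} N.~Alon, R.~Radoi\v ci\'c, B.~Sudakov and J.~Vondr\'ak, A Ramsey-type result for the hypercube, \emph{J. Graph Theory} 53 (2006), 196--208.

\bibitem{AlSp} N.~Alon and J.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ALS} M.~Axenovich, D.~Liu and A.~Sagdeev, Ramsey problems for graphs in Euclidean spaces and Cartesian powers, arXiv:2512.15516 (2025).

\bibitem{AMW} M.~Axenovich, R.~R.~Martin and C.~Winter, On graphs embeddable in a layer of a hypercube and their extremal numbers, \emph{Ann. Comb.} 28 (2024).

\bibitem{BBH} V.~Bergelson, A.~Blass and N.~Hindman, Partition theorems for spaces of variable words, \emph{Proc. London Math. Soc.} 68 (1994), 449--476.

\bibitem{FK} H.~Furstenberg and Y.~Katznelson, Idempotents in compact semigroups and Ramsey theory, \emph{Israel J. Math.} 68 (1989), 257--270.

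\bibitem{GM} A.~Grebennikov and J.~P.~Marciano, $C_{10}$ has positive Tur\'an density in the hypercube, \emph{J. Graph Theory} (2025).

\bibitem{HS} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., De Gruyter, 2012.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, Ramanujan graphs, \emph{Combinatorica} 8 (1988), 261--277.

\bibitem{Mat} J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{MR} D.~Mubayi and V.~R\"odl, On the chromatic number and independence number of hypergraph products, \emph{J. Combin. Theory Ser. B} 97 (2007), 151--155.

\bibitem{NR} J.~Ne\v set\v ril and V.~R\"odl, Chromatically optimal rigid graphs, \emph{J. Combin. Theory Ser. B} 46 (1989), 133--141.

\bibitem{NZ} J.~Ne\v set\v ril and X.~Zhu, On sparse graphs with given colorings and homomorphisms, \emph{J. Combin. Theory Ser. B} 90 (2004), 161--172.

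\bibitem{Raa} S.~Raanes, Counterexamples to the weak Hedetniemi conjecture, arXiv:2608.07818 (2026).

\end{thebibliography}

\end{document}
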